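\documentclass[10pt]{article}
\usepackage{mathpazo,a4wide,amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exl}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textsc{Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\title{Almost every perfect information game\\ has a subgame perfect $\eps$-equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A perfect information game of infinite duration need not have a subgame perfect $\eps$-equilibrium, even with two players. We show that it almost surely has one when the payoffs are drawn independently and symmetrically. Take countably many players with arbitrary bounded Borel payoffs, allow chance moves, and relabel the actions at random, independently for each player. With probability one the resulting game has a pure subgame perfect $\eps$-equilibrium for every $\eps>0$. We also identify the joint distribution of the payoffs in such an equilibrium. We then answer a question of Flesch, Predtetchinski, and Suomala on games with lower semicontinuous payoffs played by an infinite sequence of players on a Galton-Watson tree. If the players' capacities are i.i.d.\ given the number of children, the games with a subgame perfect $\eps$-equilibrium have measure one. For a general joint distribution, their measure can be as small as the probability that the tree is finite.
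\end{abstract}

\noindent\textbf{Keywords:} Perfect information, subgame perfect equilibrium, random game, Borel payoff, Galton-Watson measure.\medskip

\noindent\textbf{MSC2020 classification codes:} 91A70, 91A18, 91A25, 60J85.

\tableofcontents

\section{Introduction}
Backward induction solves every finite game of perfect information. If the game has no last period, the induction has nowhere to start, and the existence of a subgame perfect equilibrium depends on the payoffs. Consider games with finite action sets, bounded payoffs, and no chance moves. Continuous payoffs suffice (Fudenberg and Levine \cite{FL}, Harris \cite{Harris}). A pure subgame perfect $\eps$-equilibrium exists if there are finitely many players with lower semicontinuous payoffs (Flesch et al.\ \cite{LSC}), if the payoffs are upper semicontinuous (Purves and Sudderth \cite{PS}, Flesch and Predtetchinski \cite{FP17}), or if they have only countably many discontinuities \cite{FP16}.

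Without such conditions existence fails. Solan and Vieille \cite{SV} give a two-player game with no pure subgame perfect $\eps$-equilibrium for small $\eps$, and Flesch et al.\ \cite{Non} give one with no mixed one. With infinitely many players, existence fails for frequency-based payoffs (Cingiz et al.\ \cite{CFHP}) and even for lower semicontinuous payoffs; see Le Roux and Pauly \cite{LP} for an overview.

How typical are these counterexamples? Flesch, Predtetchinski, and Suomala \cite{FPS} introduced a measure on zero-sum perfect information games, in which the payoff is generated by random capacities placed on the nodes of a Galton-Watson tree. In \cite[\S8.3]{FPS} they proposed to use such measures to study subgame perfection. Specifically, they asked for the measure of the games that have a subgame perfect $\eps$-equilibrium, when an infinite sequence of players move once each and have lower semicontinuous payoffs generated by random capacities.

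Randomness does not by itself produce equilibria. A large one-shot game with i.i.d.\ payoffs has a pure equilibrium with probability close to $1-1/e$ (Dresher \cite{Dresher}). Earlier work on random game trees concerns finite games (Arieli and Babichenko \cite{AB}) or zero-sum games (Holroyd and Martin \cite{HM}, Martin and Stasi\'nski \cite{MS}, and \cite{FPS}). There every realization has a solution, and the issue is its distribution. In this paper the issue is whether a solution exists at all.\medskip

\noindent\textsc{The model:} We start from arbitrary bounded Borel payoff functions on a tree whose order of moves is fixed or is drawn by nature during play. For each player separately, the actions at every node are renamed by a uniform random rotation, and her payoff function is applied to the renamed play. All of this is revealed before play starts. Models in which each player has her own independent capacities or rewards are special cases, since renaming does not change their distribution. To treat the question in \cite{FPS} in its original setting, we also consider Galton-Watson trees.\medskip

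\noindent\textsc{The results:} There are three groups of results.\medskip

\noindent\textsc{I. The main result:} The random game almost surely has a pure subgame perfect $\eps$-equilibrium for every $\eps>0$ (Theorem \ref{thm.main}). No continuity is assumed. There may be infinitely many players, and each may move infinitely often. To our knowledge the result is new already for two players who alternate on the binary tree.

The proof draws the equilibrium first and the game afterwards. We choose a strategy profile uniformly at random, and then relabel each player's payoffs so that the profile becomes a best reply for her. The point is that the relabellings obtained in this way are exactly independent and uniform. This follows from the uniqueness of the backward induction solution in a truncated game, provided that each player's best reply at a node depends only on what her opponents do after that node. We construct such best replies for all Borel payoffs.\medskip

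\noindent\textsc{II. Corollaries:} The equilibrium is exact under mild conditions. When the players have independent capacities, their equilibrium payoffs are independent, up to $\eps$. Each is distributed as the value of a one-player problem in which the opponents' moves are uniformly random and known in advance.\medskip

\noindent\textsc{III. Applications:} We answer the question of \cite{FPS}. On a tree without end nodes, players who move once and have independent labels almost surely have an exact equilibrium, for all Borel payoffs (Theorem \ref{thm.leafless}). On an arbitrary Galton-Watson tree, the measure asked for is one whenever the players' capacities are i.i.d.\ given the number of children (Theorem \ref{thm.iid}). Some such condition is needed. Every offspring distribution that allows end nodes admits capacities for which almost no infinite game has a subgame perfect $\eps$-equilibrium for small $\eps$ (Theorem \ref{thm.none}).\medskip

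Several tools come from elsewhere. Drawing a solution before the problem is known as planting in the study of random constraint satisfaction \cite{ACO}. Fixing a strategy on larger and larger sets of nodes is Ornstein's technique \cite{Ornstein}, called plastering in \cite{KMST}. Section \ref{secn.gw} uses a recursive tree process in the sense of Aldous and Bandyopadhyay \cite{AlB}.

Section \ref{secn.model} defines the model and Section \ref{secn.ex} gives two examples. Section \ref{secn.main} proves the main result, and Section \ref{secn.cor} derives the corollaries. Sections \ref{secn.gw} and \ref{secn.none} treat Galton-Watson trees. Section \ref{secn.disc} discusses the limits of the results.

\section{Random games with many players}\label{secn.model}
Let $\N=\{0,1,\dots\}$, and let $\Z_n$ denote the integers modulo $n$.\medskip

\noindent\textbf{The game form:} The set $I$ of players is finite or countable. In period $t\in\N$ nature draws a signal $s_t$ from a finite set, with probabilities that may depend on the earlier signals. The signals $s_0,\dots,s_t$ determine an active player and a number $n\geq1$. The active player then chooses an action $a_t\in\Z_n$. All signals and actions are observed. If each signal set is a singleton, we say that there are \textit{no chance moves}. The order of moves is then an arbitrary fixed sequence of players.

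A \textit{node} is a finite history. It is a \textit{decision node of period $t$} if it has the form $(s_0,a_0,\dots,s_t)$, and a chance node otherwise. We write $n(h)$ for the number of actions at a decision node $h$, and $ha$ for its child after the action $a$. A node \textit{follows} $h$ if it has $h$ as a prefix, equality being allowed. Let $D$ be the set of decision nodes, $D_i$ the set of those where $i$ is active, and $D^N$ the finite set of those of periods $t<N$. The set $X$ of plays is compact and metrizable in the product topology.\medskip

\noindent\textbf{Strategies and equilibria:} A (pure strategy) \textit{profile} is an element of the compact space $\Sigma=\prod_{h\in D}\Z_{n(h)}$. Let $\lambda$ be the uniform product measure on $\Sigma$. For a bounded Borel function $f$ on $X$, let $f(h,\sigma)$ be the expectation of $f$ when play starts at the node $h$ and proceeds according to $\sigma$. The root is denoted by $\oslash$.

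A profile $\sigma$ is \textit{$\eps$-optimal} for player $i$ with payoff function $f$ if $f(h,\sigma)\geq f(h,\sigma')-\eps$ for every node $h$ and every profile $\sigma'$ that agrees with $\sigma$ outside $D_i$. It is a \textit{subgame perfect $\eps$-equilibrium} if it is $\eps$-optimal for every player. For $\eps=0$ we speak of a subgame perfect equilibrium.\medskip

\noindent\textbf{Relabellings:} A \textit{relabelling} $g$ assigns an element $g(h)\in\Z_{n(h)}$ to each $h\in D$. Thus relabellings also form a copy of $\Sigma$, and they also carry the measure $\lambda$. A relabelling defines a map $\hat g$ on nodes: keep all the signals, and add $g(h)$ to the action taken at each decision node $h$ along the way. In particular $\hat g(ha)=(\hat gh)(a+g(h))$. The map $\hat g$ is an automorphism of the tree. Since it keeps the signals, it preserves periods, active players, and chance probabilities. It extends to a homeomorphism of $X$.

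Define the relabelled profile $\sigma^g$ by
\begin{equation}\label{eqn.view}
\sigma^g(\hat gh)=\sigma(h)+g(h).
\end{equation}
Then $(f\circ\hat g)(h,\sigma)=f(\hat gh,\sigma^g)$. Moreover, $\sigma\mapsto\sigma^g$ is a bijection, and two profiles agree outside $D_i$ exactly when their images do. Consequently
\begin{equation}\label{eqn.transport}
\sigma\text{ is $\eps$-optimal for $i$ with payoff }f\circ\hat g
\iff\sigma^g\text{ is $\eps$-optimal for $i$ with payoff }f.
\end{equation}

\begin{lemma}\label{lem.gamma}
For all $\sigma,\tau\in\Sigma$ there is a unique relabelling $g=\Gamma(\sigma,\tau)$ with $\sigma^g=\tau$. The map $\Gamma$ is continuous, and for each $\sigma$ the bijection $\Gamma(\sigma,\cdot)$ preserves $\lambda$.
\end{lemma}
\begin{proof}
The requirement is $g(h)=\tau(\hat gh)-\sigma(h)$. The node $\hat gh$ depends only on the values of $g$ in earlier periods, so this determines $g$ period by period. The restriction of $g$ to $D^N$ depends only on the restrictions of $\sigma$ and $\tau$ to $D^N$. For fixed $\sigma$ it is a bijective function of the restriction of $\tau$, and so it preserves the uniform measure on a finite set.
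\end{proof}

\noindent\textbf{A measure on games:} Let $P$ be a Borel probability measure on a Polish space $\Omega$. For $i\in I$ let $u_i:\Omega\times X\to[0,1]$ be Borel, and write $u_i^\omega=u_i(\omega,\cdot)$. The \textit{relabelled game} is generated as follows. Draw $\omega$ from $P$ and, independently, draw i.i.d.\ relabellings $g_i$, $i\in I$, from $\lambda$. Player $i$'s payoff function is
\[x\longmapsto u_i^\omega(\hat g_ix).\]
The players know $\omega$ and all the $g_i$. The space $\Omega$ may be a single point, in which case we are relabelling an arbitrary deterministic game. The range $[0,1]$ is a normalization, since we shall allow the error term to depend on the player.

``Almost surely'' always means on a Borel set of measure one. To show that a random game almost surely has an equilibrium, it is enough to construct a copy of the game, together with an equilibrium, on a Borel set of measure one in some standard probability space. The image of that set in the space of games is analytic, hence universally measurable, and it has measure one.

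\section{Two examples}\label{secn.ex}
Neither example has chance moves. The claims about equilibrium payoffs are justified in Section \ref{secn.cor}.

\begin{exl}\label{exl.sv}\rm
This is the game of Solan and Vieille \cite{SV}, with rescaled payoffs. Players I and II alternate on the binary tree, and I starts. Action $1$ means ``stop''. The payoffs are $(\frac12,1)$ if I is the first to stop, $(0,\frac12)$ if II is, and $(1,0)$ if nobody stops.

There is no pure subgame perfect $\eps$-equilibrium for $\eps<\frac12$. Indeed, consider the nodes at which nobody has stopped yet. If II stops at one of them, then I stops just before, and II continues at all earlier ones. So II stops at one such node at most. From some period on, I therefore never stops, and then II gains by stopping.

If we apply the same relabelling to both players, we obtain an isomorphic game, again with no equilibrium. If the two relabellings are independent, there is almost surely a subgame perfect equilibrium, with payoffs $(\frac12,1)$. So independence cannot be dropped from our main result.
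\end{exl}

\begin{exl}\label{exl.cap}\rm
Players $0,\dots,m-1$ move in cyclic order on the complete $n$-ary tree, where $n\geq2$. Each player has her own capacity at each decision node. All capacities are independent and uniform on $[0,1]$.

Suppose first that a player's payoff is the infimum of her capacities along the play. There is then almost surely a subgame perfect equilibrium in which the $m$ payoffs are independent. For $n=2$ and $k\in(0,1)$, player $0$ receives at least $k$ with probability
\begin{equation}\label{eqn.binary}
\max\Big\{0,\ \frac{2(1-k)^m-1}{(1-k)^{2m-1}}\Big\}.
\end{equation}

Suppose next that the payoff is the limit inferior of the capacities. This function is discontinuous at every play, and it is neither upper nor lower semicontinuous. Still, there is almost surely a subgame perfect $\eps$-equilibrium, in which every player's payoff is within $\eps$ of $1-n^{-1/m}$.
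\end{exl}

\section{The existence of equilibrium}\label{secn.main}
We first solve the problem of a single player, in a way that looks only forward in the tree. We then combine the players' solutions in a truncated game, and finally remove the truncation.

\subsection{Local rules}
Fix a player $i$ and write $u=u_i$. Let $\theta=(\omega,\tau)$ be drawn from $Q=P\otimes\lambda$. Here $\tau$ describes the opponents' strategies, and its coordinates in $D_i$ will be ignored. For a node $h$, let $\theta_h$ consist of $\omega$ and of the coordinates $\tau(h')$ such that $h'\in D\setminus D_i$ follows $h$. A function of $\theta$ is \textit{$h$-local} if it is a Borel function of $\theta_h$. If $h'$ follows $h$, every $h'$-local function is $h$-local.

A \textit{menu} is a family $R=(R_h)_{h\in D_i}$, where $R_h(\theta)$ is a nonempty $h$-local set of actions at $h$. A profile $\sigma$ \textit{obeys} $R$ at $\theta$ if $\sigma(h)\in R_h(\theta)$ for $h\in D_i$ and $\sigma=\tau$ outside $D_i$. A \textit{rule} is a menu of singletons. We write $b_h(\theta)$ for the action that a rule $b$ prescribes at $h$, and $b[\theta]$ for the profile that obeys it. A rule is \textit{$\eps$-optimal} if, for $Q$-almost every $\theta$, the profile $b[\theta]$ is $\eps$-optimal for $i$ with payoff $u^\omega$.

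The usual construction of an $\eps$-optimal strategy makes a plan at the root and revises it when necessary. It does not give a rule, since the action at $h$ then depends on the opponents' behaviour in other parts of the tree.

For a menu $R$ and a Borel function $f:\Omega\times X\to[0,1]$ put
\[v_R^f(h)=v_R^f(h,\theta)=\sup\{f^\omega(h,\sigma):\sigma\text{ obeys }R\text{ at }\theta\}.\]
We write $v_i(h,\theta)$ for this quantity when $f=u_i$ and $R$ allows all actions.

We use the following selection theorem \cite[Propositions 7.47 and 7.50]{BS}. Let $B$ be a Borel subset of a product $Y\times Z$ of Polish spaces, with nonempty sections $B_y$, and let $\phi$ be a bounded Borel function on $B$. Then $y\mapsto\sup_{z\in B_y}\phi(y,z)$ is universally measurable, and for each $\eta>0$ it is attained up to $\eta$ by a universally measurable selection.

Since $v_R^f(h,\theta)$ depends only on $\theta_h$, it follows that it agrees almost surely with an $h$-local function. We use these versions whenever we define a menu. Only countably many of them occur, so outside a single null set they all equal the true values.

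Define the \textit{conserving rule} $c$ for $(R,f)$ by letting $c_h$ be the first action $a\in R_h$ that maximizes $v_R^f(ha)$. The next lemma is a standard fact of gambling theory \cite{DS}.

\begin{lemma}\label{lem.cons}
The following holds for almost every $\theta$ and every starting node $h$. The values $v_R^f$ along the play form a supermartingale under any profile that obeys $R$, and a martingale under $c[\theta]$. If $f^\omega$ is upper semicontinuous, or if $D_i$ is finite, then $f^\omega(h,c[\theta])=v_R^f(h)$.
\end{lemma}
\begin{proof}
Profiles in disjoint subtrees can be chosen separately. Hence $v_R^f$ at a chance node is the average of its values at the children. At an opponent's node it is the value at the child chosen by $\tau$. At $h\in D_i$ it is $\max_{a\in R_h}v_R^f(ha)$. This proves the first claim.

Let $h_0=h,h_1,\dots$ be the nodes visited under $c[\theta]$, and let $x$ be the resulting play. Then $v_R^f(h)=\E\, v_R^f(h_m)$ for each $m$. If $D_i$ is finite, then $v_R^f(h_m)=f^\omega(h_m,c[\theta])$ for all large $m$, and the claim follows. If $f^\omega$ is upper semicontinuous, then $v_R^f(h_m)$ is at most the supremum of $f^\omega$ over the plays through $h_m$, and this supremum decreases to $f^\omega(x)$. Thus $v_R^f(h)\leq f^\omega(h,c[\theta])$. The reverse inequality is clear.
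\end{proof}

The next lemma shrinks a menu so that it guarantees a good payoff from one given node, at a small cost everywhere else.

\begin{lemma}\label{lem.step}
Let $R$ be a menu, $h^*$ a node, and $\delta\in(0,1)$. There is a menu $R'$ with $R'_h\subseteq R_h$ for all $h\in D_i$ such that:
\begin{itemize}
\item[(i)] almost surely, $v_{R'}^u(h)\geq v_R^u(h)-\delta$ for every node $h$;
\item[(ii)] with probability at least $1-\delta$, every profile $\sigma$ that obeys $R'$ satisfies $u^\omega(h^*,\sigma)\geq v_R^u(h^*)-\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $v=v_R^u$ and $\eta=\delta^3/4$. Select measurably a profile $\sigma_\theta$ that obeys $R$ and satisfies $u^\omega(h^*,\sigma_\theta)\geq v(h^*)-\eta$. Let $M$ be the joint law of $\omega$ and of the play generated by $\sigma_\theta$ from $h^*$. By Lusin's theorem there is a compact set $C\subseteq\Omega\times X$ with $M(C)\geq1-\eta$ on which $u$ is continuous. Put $f=u1_C$. Then $f\leq u$, and every $f^\omega$ is upper semicontinuous.

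Let $w=v_R^f$ and $d=v-w\geq0$, and let $c$ be the conserving rule for $(R,f)$. Since $\E_Q\,w(h^*)\geq\int f\,dM\geq\int u\,dM-\eta$, we have
\begin{equation}\label{eqn.d}
\E_Q\,d(h^*)\leq2\eta.
\end{equation}
By Lemma \ref{lem.cons}, almost surely
\begin{equation}\label{eqn.c}
u^\omega(h,c[\theta])\geq w(h)=v(h)-d(h)\quad\text{for every node }h.
\end{equation}
For $h\in D_i$ let $R'_h=\{c_h\}$ if $d(h)\leq\delta$, and $R'_h=R_h$ otherwise. These sets are $h$-local.

\textsc{Claim (i):} Take a node $h$ and a profile $\sigma$ that obeys $R$. Starting from $h$, let player $i$ use $\sigma$ until the first node $h'\in D_i$ with $d(h')\leq\delta$, and use $c$ from then on. At nodes that do not follow $h$ let her use $c$. This profile obeys $R'$. By \eqref{eqn.c}, its payoff from any such $h'$ is at least $v(h')-\delta\geq u^\omega(h',\sigma)-\delta$. Its payoff from $h$ is therefore at least $u^\omega(h,\sigma)-\delta$.

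\textsc{Claim (ii):} Under $c[\theta]$, the process $v$ is a supermartingale and $w$ is a martingale. So $d$ is a nonnegative supermartingale, and the play from $h^*$ visits a node with $d>\delta$ with probability at most $d(h^*)/\delta$. A profile $\sigma$ that obeys $R'$ agrees with $c[\theta]$ until such a visit. Together with \eqref{eqn.c} this gives
\[u^\omega(h^*,\sigma)\geq v(h^*)-d(h^*)-d(h^*)/\delta\geq v(h^*)-2d(h^*)/\delta.\]
By \eqref{eqn.d} and Markov's inequality, $d(h^*)\leq\delta^2/2$ with probability at least $1-4\eta/\delta^2=1-\delta$.
\end{proof}

\begin{lemma}\label{lem.rule}
Player $i$ has an $\eps$-optimal rule for every $\eps>0$. She has a $0$-optimal rule if $D_i$ is finite or if every $u_i^\omega$ is upper semicontinuous.
\end{lemma}
\begin{proof}
The second claim is Lemma \ref{lem.cons}. For the first, assume $\eps\leq1$ and put $\delta_k=\eps2^{-k}$. Let $h^1,h^2,\dots$ list every node infinitely often. Let $R^0$ allow all actions, and obtain $R^k$ by applying Lemma \ref{lem.step} to $R^{k-1}$, $h^k$, and $\delta_k$. For each $h\in D_i$ the finite nonempty sets $R^k_h$ decrease with $k$. Let $b_h$ be the first action in their intersection. Then $b$ is a rule, and $b[\theta]$ obeys every $R^k$.

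By the Borel-Cantelli lemma, almost surely the event in (ii) occurs for all large $k$. Given a node $h$, choose such a $k$ with $h^k=h$. Using (ii) once and (i) $k-1$ times, we get
\[u^\omega(h,b[\theta])\geq v^u_{R^{k-1}}(h)-\delta_k\geq v_i(h,\theta)-(\delta_1+\dots+\delta_k)\geq v_i(h,\theta)-\eps.\]
\end{proof}

\subsection{The truncated game}
Fix a rule $b^i$ for each player $i$, and fix $\omega$. Let $\sigma$ and $\rho_i$, $i\in I$, be independent with law $\lambda$. Put $\tau_i=b^i[\omega,\rho_i]$. For $N\in\N$, let $\tau_i^N$ agree with $\tau_i$ on $D_i\cap D^N$ and with $\rho_i$ elsewhere. Define
\begin{equation}\label{eqn.plant}
g_i^N=\Gamma(\sigma,\tau_i^N),\qquad g_i=\Gamma(\sigma,\tau_i).
\end{equation}
Thus $g_i^N$ is the relabelling under which player $i$ sees the common profile $\sigma$ as one in which she obeys her rule before period $N$.

\begin{lemma}\label{lem.trunc}
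For each $N$, the relabellings $g_i^N$, $i\in I$, are independent with law $\lambda$.
\end{lemma}
\begin{proof}
Let $m_i=\prod_{h\in D_i\cap D^N}n(h)$ and
\[C_i=\{\tau\in\Sigma:\tau(h)=b^i_h(\omega,\tau)\text{ for all }h\in D_i\cap D^N\}.\]
For all but finitely many $i$ we have $m_i=1$ and $C_i=\Sigma$. The rule $b^i$ ignores the coordinates in $D_i$. So each choice of the coordinates outside $D_i\cap D^N$ has exactly one completion in $C_i$, out of $m_i$ possible completions. It follows that $\tau_i^N$ has density $m_i1_{C_i}$ with respect to $\lambda$.

Given $\sigma$, the $g_i^N$ are independent, and by Lemma \ref{lem.gamma} the density of $g_i^N$ at a relabelling $e$ is $m_i1\{\sigma^e\in C_i\}$. The density of $(g_i^N)_{i\in I}$ with respect to $\lambda^I$, at a point $(e_i)_{i\in I}$, is therefore
\begin{equation}\label{eqn.density}
\Big(\prod_{i\in I}m_i\Big)\cdot\lambda\{\sigma:\sigma^{e_i}\in C_i\text{ for all }i\in I\}.
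\end{equation}
We show that this equals $1$. The map $\hat e_i$ permutes $D_i\cap D^N$. So by \eqref{eqn.view} the condition in \eqref{eqn.density} reads
\begin{equation}\label{eqn.bi}
\sigma(h)=b^i_{\hat e_ih}(\omega,\sigma^{e_i})-e_i(h)\qquad\text{for all }i\in I\text{ and }h\in D_i\cap D^N.
\end{equation}
There is one equation for each $h\in D^N$. By locality, its right-hand side depends on $\sigma$ only through nodes that strictly follow $h$. Fix $\sigma$ outside $D^N$. Backward induction shows that \eqref{eqn.bi} has exactly one solution among the $\prod_im_i$ ways of choosing $\sigma$ on $D^N$. Hence the measure in \eqref{eqn.density} is $1/\prod_im_i$.
\end{proof}

\subsection{The main result}
\begin{thm}\label{thm.main}
The relabelled game almost surely has a pure subgame perfect $\eps$-equilibrium for every $\eps>0$.

More precisely, let $\eps_i\geq0$ for $i\in I$, where $\eps_i=0$ is allowed if $D_i$ is finite or if every $u_i^\omega$ is upper semicontinuous. Then the relabelled game can be constructed together with a uniformly distributed profile $\sigma$ such that, almost surely, for every $i\in I$:
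\begin{itemize}
\item[(i)] $\sigma$ is $\eps_i$-optimal for player $i$;
\item[(ii)] player $i$'s payoff from the root under $\sigma$ lies in $[V_i-\eps_i,V_i]$. Here $V_i=v_i(\oslash,(\omega,\rho_i))$, and the $\rho_i$ are i.i.d.\ with law $\lambda$ and independent of $\omega$.
\end{itemize}
\end{thm}
\begin{proof}
Let $b^i$ be an $\eps_i$-optimal rule, given by Lemma \ref{lem.rule}. Draw $\omega$ from $P$, draw $\sigma$ and the $\rho_i$ independently from $\lambda$, and define $g_i$ by \eqref{eqn.plant}.

Fix $\omega$. As $N\to\infty$ we have $\tau_i^N\to\tau_i$, so $g_i^N\to g_i$ by the continuity of $\Gamma$. By Lemma \ref{lem.trunc}, $(g_i^N)_{i\in I}$ has law $\lambda^I$ for every $N$, and hence so does its limit $(g_i)_{i\in I}$. Since this holds for every $\omega$, the pair $(\omega,(g_i)_{i\in I})$ has law $P\otimes\lambda^I$. We have thus constructed a copy of the relabelled game.

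The pair $(\omega,\rho_i)$ has law $Q$. So, almost surely, $\sigma^{g_i}=\tau_i=b^i[\omega,\rho_i]$ is $\eps_i$-optimal for $i$ with payoff $u_i^\omega$. Now \eqref{eqn.transport} gives (i). Player $i$'s payoff under $\sigma$ is $u_i^\omega(\oslash,\tau_i)$, which gives (ii). The first assertion of the theorem follows by taking $\eps_i=1/k$ for all $i$, for each $k\geq1$ in turn.
\end{proof}

The proof never passes to the limit in the payoffs, which could not be justified for Borel functions. The only limit is taken in the relabellings, whose law does not depend on $N$.

\section{Corollaries}\label{secn.cor}
\subsection{Exact equilibria}
\begin{cor}\label{cor.exact}
Suppose that each player $i$ satisfies one of the following conditions: $D_i$ is finite; every $u_i^\omega$ is upper semicontinuous; or there are no chance moves and $u_i$ has finite range. Then the relabelled game almost surely has a subgame perfect equilibrium.
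\end{cor}
\begin{proof}
In the first two cases take $\eps_i=0$. In the third, take $\eps_i$ smaller than the gaps in the range of $u_i$. Then $\eps_i$-optimality is $0$-optimality.
\end{proof}

This applies to Example \ref{exl.sv}. A uniformly random opponent almost surely stops at some point if given the opportunity. Hence $V_{\rm I}=\frac12$ and $V_{\rm II}=1$.

\subsection{Independent labels}
Suppose that each player $i$ has a label $\omega_i(h)\in[0,1]$ at each node $h$. The labels are independent across players and nodes. The law of $\omega_i(h)$ depends only on $i$, on the length of $h$, and on the signals in $h$. Player $i$'s payoff is an arbitrary $[0,1]$-valued Borel function of the signals and of the sequence of her own labels along the play. Examples include the infimum, the supremum, the limit inferior, the long-run average, and parity conditions. Different players may use different functions.

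\begin{cor}\label{cor.labels}
The game with independent labels almost surely has a pure subgame perfect $\eps$-equilibrium for every $\eps>0$. The conclusions of Theorem \ref{thm.main} and Corollary \ref{cor.exact} hold for it, and the variables $V_i$ are independent.
\end{cor}
\begin{proof}
The relabelled game is the game with labels $\omega_i\circ\hat g_i$. Each $\hat g_i$ is a bijection of the nodes that preserves length and signals, so these labels have the same joint law as the original ones. Finally, $V_i$ is a function of $(\omega_i,\rho_i)$.
\end{proof}

\subsection{The distribution of the payoffs}
We return to Example \ref{exl.cap}. Fix $k\in(0,1)$, put $q=1-k$, and call a node open if player $0$'s capacity there is at least $k$. Once her opponents' moves are fixed, player $0$ faces a tree that branches into $n$ once every $m$ periods.

For the infimum payoff, $V_0\geq k$ if and only if this tree has an infinite open path from the root. Observing the open cluster every $m$ periods gives a branching process with mean $nq^m$. Hence $\PP(V_0<k)$ is the smallest fixed point in $[0,1]$ of
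\[x\longmapsto1-q+q\big(1-q^{m-1}(1-x)\big)^n,\]
and it is less than $1$ exactly when $nq^m>1$. Solving for $n=2$ gives \eqref{eqn.binary}. For $m=1$ this is the non-adversarial case of \cite[Example 3.2]{FPS}.

Now consider the limit inferior payoff. If $nq^m\leq1$, then almost surely no node starts an infinite open path. If $nq^m>1$, then almost surely some node does, because the tree contains arbitrarily many disjoint copies of itself. Hence $V_0=1-n^{-1/m}$ almost surely, and the same argument applies to the other players.

\section{A sequence of players on a Galton-Watson tree}\label{secn.gw}
We turn to the setting of \cite[\S8.3]{FPS}. The game is played without chance moves on a random locally finite rooted tree $T$, which may have end nodes. Player $t\in\N$ is active at the nodes of length $t$. Each player moves at most once in any play. So a profile is a subgame perfect $\eps$-equilibrium if and only if there is no node at which the active player gains more than $\eps$ by choosing another child.

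In the \textit{capacity model}, the \textit{primitive distribution} $p$ is the law of a vector $(\xi,\gamma_0,\gamma_1,\dots)$ in $\N\times[0,1]^\N$. Each node $h$ receives an independent copy of this vector. It has $\xi(h)$ children, and $\gamma_t(h)$ is its capacity for player $t$. Her payoff is the supremum of $\gamma_t$ over the nodes of the play. This payoff is lower semicontinuous. After replacing $\gamma_t$ by $1-\gamma_t$ it is, up to a constant, the payoff of the minimizing player in \cite{FPS}.

Two cases are easy. If $p(\xi=0)=0$, let everyone choose the first child. From any node, every player then almost surely receives the essential supremum of her capacity, so this is an equilibrium. If the capacities are independent of $\xi$, the same argument works when we choose the first child with an infinite subtree, and use backward induction in finite subtrees. The difficulty arises when, as allowed in \cite{FPS}, the capacities depend on $\xi$. Then a distant end node may be better for a player than both a nearby end node and an infinite play.

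Subtrees at siblings are no longer isomorphic, so Theorem \ref{thm.main} does not apply. But we can again draw the equilibrium first.

\subsection{Self-reproducing profiles}
In this subsection $\gamma_t$ is any family of labels in $[0,1]$ on $T$. Player $t$'s payoff is a Borel function of $T$, $\gamma_t$, and the play. We assume that $\gamma_0,\gamma_1,\dots$ are independent given $T$.

Write $\sigma_t$ for the restriction of a profile $\sigma$ to the nodes of length $t$, and define $\sigma_{>t}$ and $\sigma_{\geq t}$ similarly. Player $t$'s \textit{reply} to $\sigma_{>t}$ chooses, at each of her nodes, a child that maximizes her payoff when $\sigma_{>t}$ is used afterwards. Ties are broken uniformly and independently.

A random profile $\sigma$, defined jointly with $T$, is \textit{self-reproducing} if the following holds for every $t$. Given $(T,\sigma_{>t})$, the law of $\sigma_t$ is the law of player $t$'s reply, computed with labels $\gamma_t$ that are drawn independently of $\sigma$ given $T$.

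\begin{lemma}\label{lem.lift}
If a self-reproducing profile exists, then the game almost surely has a subgame perfect equilibrium.
\end{lemma}
\begin{proof}
Fix $m$. Draw $(T,\sigma)$ and, independently given $T$, the labels $\gamma_0,\dots,\gamma_{m-1}$. Replace $\sigma_{m-1},\sigma_{m-2},\dots,\sigma_0$ in turn by the players' replies to the current profile. Let $\PP_m$ be the law of $T$, the final profile, and $\gamma_0,\dots,\gamma_{m-1}$.

By downward induction on $t$, after $\sigma_t$ has been replaced the pair $(T,\sigma_{\geq t})$ has its original law. It is also independent of $(\gamma_0,\dots,\gamma_{t-1})$ given $T$. In particular, after the first replacement in the construction of $\PP_{m+1}$, the remaining steps are those of the construction of $\PP_m$. So $\PP_m$ is a marginal of $\PP_{m+1}$.

Kolmogorov's extension theorem gives a joint law of $(T,\sigma,\gamma_0,\gamma_1,\dots)$. Under this law the tree and the labels have the required distribution, and every player chooses a best child at each of her nodes.
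\end{proof}

\begin{thm}\label{thm.leafless}
Let $T$ be any random locally finite tree without end nodes. Suppose that, given $T$, the labels $\gamma_t(h)$ are independent across players and nodes, with laws that depend only on $t$ and on the length of $h$. Suppose that each player's payoff is a Borel function of the sequence of her labels along the play. Then the game almost surely has a subgame perfect equilibrium.
\end{thm}
\begin{proof}
Let $\sigma$ choose a uniform child at each node, independently. Condition on $T$, on $\sigma_{>t}$, and on player $t$'s labels at the nodes of length at most $t$. The paths that $\sigma$ generates from the nodes of length $t+1$ are infinite and disjoint, so her label sequences along them are i.i.d. Her replies at her nodes are therefore independent and uniform. Thus $\sigma$ is self-reproducing.
\end{proof}

\subsection{The capacity model}
\begin{thm}\label{thm.iid}
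In the capacity model, suppose that $\gamma_0,\gamma_1,\dots$ are i.i.d.\ given $\xi$ under $p$. Then the game almost surely has a pure subgame perfect $\eps$-equilibrium for every $\eps>0$. If the capacities take finitely many values, it almost surely has a subgame perfect equilibrium.
\end{thm}
\begin{proof}
Rounding the capacities down to multiples of $\eps$ lowers each payoff by at most $\eps$. So it suffices to prove the second claim. Let the capacities lie in a finite set $L$ that contains $0$. Write $p_n=p(\xi=n)$. We may assume $0<p_0<1$, and we consider only those $n$ with $p_n>0$.

We may also let player $t$ count only the capacities at nodes of length greater than $t$. The earlier nodes contribute the same amount to all her options, so an equilibrium for the modified payoffs is an equilibrium for the original ones.

Let $\nu_n$ be the law of $\gamma_t$ given $\xi=n$. Let $\ell$ be the largest element of $L$ that has positive mass under some $\nu_n$ with $n\geq1$. Fix such an index $n^*$, and put $r=1-\nu_{n^*}(\{\ell\})<1$. For laws $\kappa$ and $\nu$ on $L$, let $\kappa\vee\nu$ be the law of the maximum of two independent variables with these laws.\smallskip

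\textsc{Step 1: A fixed point.} Consider a finite path in $T$ that has $s$ inner nodes and then reaches an end node. Its \textit{state} is $(2^{-s},\kappa)$, where $\kappa$ is the law, given $T$, of a player's largest capacity on the inner nodes. For $s=0$ the state is $e=(1,\delta_0)$. The largest capacity on the whole path has law $\kappa\vee\nu_0$. A variable with this law is called a \textit{score} of the state.

All states belong to the compact set $K$ of pairs $y=(z,\kappa)$, where $z\in\{0\}\cup\{2^{-s}:s\in\N\}$ and $\kappa$ is a law on $L\cap[0,\ell]$. Extending a path upward by a node with $n\geq1$ children turns its state into $\varphi_n(z,\kappa)=(z/2,\kappa\vee\nu_n)$.

For a probability measure $\mu$ on $K$, let $\Phi\mu$ be the law of the output of the following experiment. Draw $\xi$. If $\xi=0$, output $e$. Otherwise draw $y_1,\dots,y_\xi$ independently from $\mu$ and draw independent scores for them. Let $J$ be uniform among the indices with the highest score, and output $\varphi_\xi(y_J)$.

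For fixed $\xi=n$, the law of $J$ is a continuous function of $(y_1,\dots,y_n)$. Since $\sum_np_n=1$, the map $\Phi$ is weakly continuous. By the Schauder-Tychonoff theorem it has a fixed point $\mu$. Put $W_n(y)=np_n\PP(J=1\mid\xi=n,\,y_1=y)$. The fixed point equation is
\begin{equation}\label{eqn.fix}
\mu=p_0\delta_e+\sum_{n\geq1}\int W_n(y)\,\delta_{\varphi_n(y)}\,\mu(dy).
\end{equation}

\textsc{Step 2: No mass at infinity.} We show that $\mu(z=0)=0$. Let $W_n^*$ be the value of $W_n$ at states with $\kappa=\delta_\ell$. The probability of being chosen is nondecreasing in one's own score, so
\begin{equation}\label{eqn.W}
\kappa(\{\ell\})\,W_n^*\leq W_n(z,\kappa)\leq W_n^*.
\end{equation}
Since $\mu(\{e\})\geq p_0$, symmetry gives $W_n(e)\geq p_np_0^{n-1}>0$. In particular $W^*_{n^*}>0$.

Suppose that $\mu(z=0)>0$. By \eqref{eqn.fix} and \eqref{eqn.W} we have $\mu(z=0)\leq\mu(z=0)\sum_nW_n^*$, so that $\sum_nW_n^*\geq1$. We can therefore choose a probability vector $(q_n)_{n\geq1}$ with $q_n\leq W_n^*$ for all $n$ and $q_{n^*}>0$.

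Given a sequence $n_1,n_2,\dots$, put $y^1=\varphi_{n^*}(e)$ and $y^{j+1}=\varphi_{n_j}(y^j)$. Let $N_j$ be the number of indices $l<j$ with $n_l=n^*$. The second coordinate of $y^j$ gives mass at least $1-r^{1+N_j}$ to $\ell$. Iterating \eqref{eqn.fix} and using \eqref{eqn.W}, we obtain for every $s\geq1$
\begin{align*}
\mu(z=2^{-s-1})&\geq p_0W_{n^*}(e)\sum_{n_1,\dots,n_s}\ \prod_{j=1}^sW_{n_j}(y^j)\\
&\geq p_0W_{n^*}(e)\ \E\prod_{j=1}^\infty\big(1-r^{1+N_j}\big),
\end{align*}
where in the expectation $n_1,n_2,\dots$ are i.i.d.\ with law $(q_n)$. Almost surely $N_j/j\to q_{n^*}>0$, so the infinite product is almost surely positive. The disjoint sets $\{z=2^{-s-1}\}$ thus have masses bounded away from zero, which is impossible.\smallskip

\textsc{Step 3: A self-reproducing profile.} For each $N$, draw the first $N$ generations of $T$ and give the nodes of length $N$ independent states with law $\mu$. Working upward, give each shorter node a state, and each shorter inner node a chosen child $\sigma(h)$. This is done by the experiment of Step 1, applied to the states of the node's children with fresh scores. Since $\Phi\mu=\mu$, these laws are consistent in $N$. They define a joint law of $T$, a profile $\sigma$, and states at all nodes.

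By Step 2, almost surely $z>0$ at every node. The coordinate $z$ is at most $1$, and it doubles from a node to its chosen child. So the path that $\sigma$ generates from any node is finite. By induction from its end node, the state assigned to the node is the true state of this path.

Fix $t$ and $N>t+1$. Condition on the first $N$ generations, and on the states and choices that the $N$th construction assigns to nodes of length greater than $t$. Then $\sigma_t$ is determined by independent scores of the states at length $t+1$ and by uniform tie-breaking. Letting $N\to\infty$, the same is true given $(T,\sigma_{>t})$.

On the other hand, the paths generated from the nodes of length $t+1$ are disjoint. If $\gamma_t$ is drawn independently of $\sigma$ given $T$, its maxima along these paths are independent scores of the same states. So $\sigma$ is self-reproducing, and Lemma \ref{lem.lift} completes the proof.
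\end{proof}

Step 2 excludes a phenomenon known from Kingman's selection model \cite{Kingman}, where a positive fraction of a population escapes to a limiting type that no individual has. Here that type would be an end node at infinite depth.

\section{A capacity model without equilibria}\label{secn.none}
A finite game always has a subgame perfect equilibrium. So the measure of the games with an equilibrium is at least the probability that $T$ is finite. We show that this bound is attained.

The construction imitates the usual deterministic counterexample (cf.\ \cite{LSC,LP}). There each player likes best that a later player stops, next that she stops herself, and least that nobody stops. A node's capacities do not depend on its length, so they cannot express ``later'' directly. We use end nodes of increasingly rare types instead.

\begin{thm}\label{thm.none}
For every offspring distribution with $p(\xi=0)>0$ there is a primitive distribution with this offspring distribution, and with capacities in $\{0,\frac12,1\}$, that has the following property. Almost surely on the event that $T$ is infinite, the game has no pure subgame perfect $\eps$-equilibrium for any $\eps<\frac12$.
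\end{thm}
\begin{proof}
We shall choose integers $0=t_1<t_2<\cdots$ and numbers $\pi_k\in(0,2^{-k}]$. Each end node independently receives \textit{type} $k\geq1$ with probability $\pi_k$, and type $0$ with the remaining probability. Inner nodes and end nodes of type $0$ have capacity $0$ for all players. An end node of type $k\geq1$ has
\[\gamma_t=\begin{cases}1&\text{if }t<t_k,\\ \frac12&\text{if }t_k\leq t<t_{k+1},\\ 0&\text{if }t_{k+1}\leq t.\end{cases}\]
Give a finite play the type of its end node, and an infinite play type $0$. All players $t$ with $t_k\leq t<t_{k+1}$ then have the same payoff function $U_k$. It equals $1$ on types above $k$, $\frac12$ on type $k$, and $0$ on types below $k$.\smallskip

\textsc{Step 1: The parameters.} Call a node \textit{alive} if its subtree is infinite. Suppose that $t_k$ has been chosen. Let $A_k$ be the event that some end node of type $k$ has length at most $t_k$, or descends from a node of length $t_k$ that is not alive. The set of end nodes in these positions is finite and is determined by $T$. So $\PP(A_k)\to0$ as $\pi_k\to0$. Choose $\pi_k$ so that $\PP(A_k)\leq2^{-k}$.

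Let $B_k$ be the event that some alive node of length $t_k$ has no descendant of length at most $t_{k+1}$ that is an end node of type $k$. Since $p(\xi=0)>0$, an infinite Galton-Watson tree almost surely has infinitely many end nodes, and hence one of type $k$. So $\PP(B_k)\to0$ as $t_{k+1}\to\infty$. Choose $t_{k+1}$ so that $\PP(B_k)\leq2^{-k}$.

Neither probability depends on the later choices. By the Borel-Cantelli lemma, almost surely there is $k_0$ such that neither $A_k$ nor $B_k$ occurs for any $k\geq k_0$.\smallskip

\textsc{Step 2: Non-existence.} Fix such a realization with $T$ infinite. Suppose that $\sigma$ is a subgame perfect $\eps$-equilibrium with $\eps<\frac12$. It is then an exact one. Let $\chi(h)$ be the type of the play that $\sigma$ generates from $h$. The players $t_k,\dots,t_{k+1}-1$ all maximize $U_k$. Hence, for $h$ of length $t_k$,
\begin{equation}\label{eqn.block}
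U_k(\chi(h))\geq U_k(\chi(h'))\quad\text{for every descendant $h'$ of $h$ of length at most }t_{k+1}.
\end{equation}

Let $k\geq k_0$, and let $h$ be an alive node of length $t_k$. As $B_k$ does not occur, \eqref{eqn.block} gives $\chi(h)\geq k$. The node $h$ has an alive descendant $h'$ of length $t_{k+1}$, and the same argument gives $\chi(h')\geq k+1$. Applying \eqref{eqn.block} again, we conclude that
\begin{equation}\label{eqn.up}
\chi(h)\geq k+1\quad\text{for all $k\geq k_0$ and all alive $h$ of length }t_k.
\end{equation}

Take an alive node $h$ of length $t_{k_0}$, and put $j=\chi(h)>k_0$. The play from $h$ reaches an end node of type $j$. As $A_j$ does not occur, this play passes through an alive node $h''$ of length $t_j$. Then $\chi(h'')=j$, which contradicts \eqref{eqn.up}.
\end{proof}

For example, let $\xi=0$ with probability $a\in(0,\frac12)$ and $\xi=2$ otherwise. Under Theorem \ref{thm.iid} the measure of the games with a subgame perfect $\eps$-equilibrium is $1$. Under Theorem \ref{thm.none} it is $a/(1-a)$, which can be arbitrarily small.

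\section{Discussion and open questions}\label{secn.disc}
\subsection{Equilibria that depend only on the subgame}
In Theorem \ref{thm.main} the equilibrium is constructed jointly with the game. One might hope instead to compute the action at each node from the subgame that starts there. This is impossible in general, even for continuous payoffs.

Let player $t$ move in period $t$ on the binary tree. Before relabelling, her payoff is $\frac12$ if $a_t=1$, is $1$ if $(a_t,a_{t+1})=(0,0)$, and is $0$ otherwise. For a node $h$ of period $t$, let $h'$ be the child reached by the action $g_t(h)$. In the relabelled game every equilibrium satisfies
\[\sigma(h)=g_t(h)+g_t(h')+\sigma(h')\pmod2.\]
Suppose that, for each node $h$ of each period $t$, the action $\sigma(h)$ is a measurable function of $(g_s)_{s\geq t}$. The term $g_t(h')$ makes every $\sigma(h)$ uniform. Iterating the equation then shows that the action at the root is uniform given $g_0,\dots,g_{N-1}$, for every $N$. So it is independent of all the relabellings while being a non-constant function of them, a contradiction. This is Tsirelson's equation \cite{Yor}, which has a solution in law but no solution that is a function of the noise.

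\subsection{On the symmetry assumption}
Theorem \ref{thm.main} uses that the relabellings are exactly uniform. We do not know whether it remains true if each $g_i(h)$ is randomized only with a small probability. It also uses that the active player does not depend on past actions. It therefore covers a random order of moves revealed during play, but not the node-by-node assignment of \cite{FPS}, which is revealed in advance. For that assignment, existence remains open for players who move infinitely often and have Borel payoffs of independent labels.

\subsection{On the capacity model}
Theorems \ref{thm.iid} and \ref{thm.none} leave open the case of capacities that are independent given $\xi$ but not identically distributed. Theorem \ref{thm.none} concerns pure strategies, as does \cite{FPS}, and makes no claim about mixed $\eps$-equilibria. Finally, our results describe the payoffs in one equilibrium. It would be interesting to determine the distribution of the whole set of equilibrium payoffs.

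\end{document}
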